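\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sg}{{\rm a}_1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

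\title{Global-in-Time Nonrelativistic Limit for the Complex Klein--Gordon
Equation on the Circle: a Proof without KAM Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
We give a short, self-contained proof of a theorem of Belloni on
two-dimensional invariant tori of the cubic complex Klein--Gordon equation on
the circle. The theorem states that these tori are linearly stable or partially
hyperbolic, according to the excited modes, and that their solutions stay close
for all times to solutions of a coupled NLS system when the speed of light $c$
is large. Translation and gauge invariance reduce the problem to a single
angle, which rotates with frequency about $2c^2$. One contraction then
constructs the tori, and a second one splits the linearized equation into
constant blocks of size at most four. No Birkhoff normal form or KAM iteration
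is used. The argument also removes the loss of derivatives from the
approximation, and it gives convergence to a fixed NLS solution for an open set
of frequencies, without passing to a subsequence.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem and the main result}

Let $\T=\R/2\pi\Z$ and $\sg=\pm1$. This paper concerns the limit $c\to\infty$
in the equation
\begin{equation}\label{KG}
 c^{-2}u_{tt}-u_{xx}+c^2u+\sg|u|^2u=0,\qquad u:\R\times\T\to\C .
\end{equation}
In this limit one expects $u\approx e^{-\iu c^2t}\xi+e^{\iu c^2t}\bar\eta$,
where the two envelopes solve
\begin{equation}\label{NLS}
 \begin{cases}
 2\iu\xi_t+\xi_{xx}-\sg(|\xi|^2+2|\eta|^2)\xi=0,\\
 2\iu\eta_t+\eta_{xx}-\sg(|\eta|^2+2|\xi|^2)\eta=0.
 \end{cases}
\end{equation}
Belloni \cite{Bel} recently proved that this approximation is valid for all
times on a large family of invariant two-tori, and determined the linear
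stability of these tori. That proof builds a block KAM scheme, uniform in $c$,
and compares it step by step with the scheme for \eqref{NLS}. Our purpose is to
prove the same theorem by elementary means.

We keep the notation of \cite{Bel}. Let $h=c^{-2}$ and
$A_c=(1-h\partial_{xx})^{1/4}$. The diagonal variables for \eqref{KG} are
\begin{equation}\label{diag}
 \xi=\tfrac12(A_cu+\iu hA_c^{-1}u_t),\qquad
 \eta=\tfrac12(A_c\bar u+\iu hA_c^{-1}\bar u_t),\qquad
 u=A_c^{-1}(\xi+\bar\eta).
\end{equation}
We expand functions as $f=(2\pi)^{-1/2}\sum_jf_je^{\iu jx}$. For $a,p\ge0$, the
space $\ell^{a,p}$ of scalar or vector functions has the norm
\[
 \|f\|_{a,p}^2=\sum_{j\in\Z}\varpi_j^2|f_j|^2,\qquad
 \varpi_j=e^{a|j|}\max\{1,|j|\}^p .
\]
Given $m,n\in\Z$ and a small $r_0>0$, set $\varrho=r_0^{4/3}$ and
$Q=[\varrho/2,3\varrho/2]^2$. The reference tori are
\[
 \cI(\vartheta,\rho)=(2\pi)^{-1/2}\bigl(\sqrt{\rho_1}\,e^{\iu(mx+\vartheta_1)},
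 \sqrt{\rho_2}\,e^{\iu(nx+\vartheta_2)}\bigr),\qquad
 (\vartheta,\rho)\in\T^2\times Q .
\]

\begin{theorem}\label{main}
Fix $m,n\in\Z$ and $a,p\ge0$. There are $r_*,\kappa_0\in(0,1)$ and $C>0$ with
the following property. If $0<r_0<r_*$ and $0<h<\kappa_0\varrho$, there are
real-analytic families $\Psi_h(\cdot,\rho),\Psi_0(\cdot,\rho):\T^2\to\ell^{a,p}$,
$\rho\in Q$, of embedded invariant tori of \eqref{KG} and \eqref{NLS}, a compact
set $\cW_h\subset\R^2$ of positive measure, and maps $\rho_h,\rho_0:\cW_h\to Q$,
bi-Lipschitz onto their images, such that the following holds for every
$\omega\in\cW_h$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\vartheta_0\in\T^2$, the functions
\begin{align*}
 (\xi_h,\eta_h)(t)&=\Psi_h\bigl(\vartheta_0-(c^2(1,1)+\omega)t,\rho_h(\omega)\bigr),\\
 (\xi_0,\eta_0)(t)&=\Psi_0\bigl(\vartheta_0-\omega t,\rho_0(\omega)\bigr)
\end{align*}
solve \eqref{KG}, in the variables \eqref{diag}, and \eqref{NLS}, respectively.
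\item One has $|\rho_h(\omega)-\rho_0(\omega)|\le Ch$ and
\begin{equation}\label{meas}
 \frac{|Q\setminus\rho_h(\cW_h)|}{|Q|}+\frac{|Q\setminus\rho_0(\cW_h)|}{|Q|}
 \le C\Bigl(\varrho\sqrt h+\frac h\varrho\Bigr).
\end{equation}
\item One has $\Psi_0=\cI$ and, on $\T^2\times Q$,
\begin{equation}\label{close}
 \|\Psi_h-\cI\|_{a,p}\le Ch\varrho\,\|\cI\|_{a,p}.
\end{equation}
\item For $m=n$, the two tori in \textup{(i)} are linearly stable. For $m\ne n$,
they are partially hyperbolic with rate $\varrho/(8\pi)$, and their stable and
unstable bundles have dimension two.
\item With $u_h=A_c^{-1}(\xi_h+\bar\eta_h)$ and
$u_{\rm app}=e^{-\iu c^2t}\xi_0+e^{\iu c^2t}\bar\eta_0$,
\begin{equation}\label{approx}
 \sup_{t\in\R}\bigl\|e^{\iu c^2t}(\xi_h,\eta_h)-(\xi_0,\eta_0)\bigr\|_{a,p}
 +\sup_{t\in\R}\|u_h-u_{\rm app}\|_{a,p}\le Ch\varrho^{-1/2}.
\end{equation}
\end{enumerate}
\end{theorem}

Item (iv) refers to the normal linearized dynamics. For either family $\Psi$,
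the derivatives $\partial_\vartheta\Psi$ and $\partial_\rho\Psi$ span a
four-dimensional bundle $\cT$, which the linearized flow preserves. The
\emph{normal flow} is the flow induced on $\ell^{a,p}/\cT$.
Remark~\ref{rem:normal} checks that this is the usual notion of KAM theory. A
torus is \emph{linearly stable} if its normal flow is bounded uniformly in
$t\in\R$. It is \emph{partially hyperbolic with rate $\gamma$} if the normal
bundle has an invariant splitting $E^s\oplus E^c\oplus E^u$, with
$E^s,E^u\neq0$, such that the flow is bounded on $E^c$ and is
$O(e^{-\gamma|t|})$ on $E^s$ for $t\ge0$ and on $E^u$ for $t\le0$.

Theorem~\ref{main} contains \cite[Theorem~1.1]{Bel}. There one assumes $p>9/2$
and fixes $0<\varsigma<1/18$. The term $\varrho\sqrt h$ in \eqref{meas} is
replaced by $r_0^{2\varsigma/3}$, and the factor $h\varrho$ in \eqref{close} by
$r_0^{1/9-2\varsigma}$; both replacements are larger. The errors in
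\eqref{approx} are measured in the weaker norm $\|\cdot\|_{a,p-4s}$, $0<s\le1$,
and are bounded by $Ch^sr_0^{\frac23(1-s)-\frac32s}$. This follows from
\eqref{approx}, because $h<\varrho<1$ gives
\[
 h\varrho^{-1/2}\le h^s\varrho^{\frac12-s}=h^sr_0^{\frac23-\frac43s}
 \le h^sr_0^{\frac23(1-s)-\frac32s}.
\]

In our proof, parameters are excluded only to obtain (iv). This leads to a
stronger form of \cite[Theorem~1.2]{Bel}, where convergence is obtained along
subsequences. The NLS frequency map is the invertible affine map
\begin{equation}\label{f0}
 f_0(\rho)=\tfrac12(m^2,n^2)+\frac{\sg}{4\pi}(\rho_1+2\rho_2,\,2\rho_1+\rho_2).
\end{equation}

\begin{theorem}\label{limit}
Fix $r_0<r_*$. Let $\omega$ be an interior point of $f_0(Q)$, let
$\vartheta_0\in\T^2$, and put
$(\xi_0,\eta_0)=\cI(\vartheta_0-\omega t,f_0^{-1}(\omega))$. For every
sufficiently large $c$, one of the tori $\Psi_h(\cdot,\rho)$ has frequency
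$c^2(1,1)+\omega$, and its solution with initial angle $\vartheta_0$ satisfies
\eqref{approx}. Moreover, for every sequence $h_j\to0$, the set
$\limsup_j\cW_{h_j}$ has full measure in $f_0(Q)$, namely
$3\varrho^2/(16\pi^2)$.
\end{theorem}

\begin{remark}
The method needs as many continuous symmetries as frequencies, so it does not
extend to tori of higher dimension. The scheme of \cite{Bel} also puts the
Hamiltonian in normal form near each torus. That normal form is not part of the
theorem, and we do not construct it.
\end{remark}

\subsection{Related literature}

The system \eqref{NLS} was obtained as a nonrelativistic limit by Masmoudi and
Nakanishi \cite{MN}. Approximation for all times on the circle was first proved
by Bambusi, Belloni and Giuliani \cite{BBG}, for the real equation and tori of
dimension at least three. The idea of adjusting the amplitudes until the two
slow frequencies agree comes from that paper. Stable and unstable two-tori for
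a coupled NLS system were constructed by Gr\'ebert and Vila\c ca da Rocha
\cite{GV}. The closest work is \cite{Bel}, which contains the only earlier proof
of the theorem that we know. The matrix \eqref{hyp} responsible for
hyperbolicity appears there, as do the sum resonances of
Section~\ref{sec:measure} and the use of the min--max principle to estimate
them. We prove everything we need directly.

Our tools are classical. Two-phase waves and their instabilities are studied,
for instance, in \cite{BL,FMMW}, and in \cite{Pro} a symmetry ansatz is used to
construct two-frequency solutions of a wave equation. Removing the phase of a
plane wave in order to decouple the linearized equation is a standard step; see
\cite{FGL}. Lemma~\ref{similar} is a version of the method of similar operators
of Friedrichs and Baskakov \cite{Fri,Bas,BKU}. The use of a conserved indefinite
form is Krein's argument \cite{YS}. A large driving frequency was exploited in
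the reducibility of linear Klein--Gordon equations by Franzoi and Maspero
\cite{FM}. The contribution of the present paper is to show that, for these
tori, such tools can replace the whole KAM construction.

\subsection{Organization of the paper and outline of the proof}

In Section~\ref{sec:structure} we remove one plane-wave phase from each
component. The resulting equation depends on $(t,x)$ only through the sum $\psi$
of the two phases. In Section~\ref{sec:tori} we look for solutions that are
functions of $\psi$. All divisors are at least $c^2$, so a contraction finds
them. The NLS tori are exact plane waves.

Section~\ref{sec:block} treats the linearized equation. Each Fourier mode can be
close to resonance with at most one conjugate mode. We keep these couplings and
remove all the others at once, again with divisors of order $c^2$. What remains
is a direct sum of constant matrices of size two or four. The couplings at high
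modes have size $O(h\varrho^2)$, and Section~\ref{sec:measure} shows that the
detuning dominates them for most amplitudes. Section~\ref{sec:normal} determines
the dynamics of each block, and Section~\ref{sec:final} matches the frequencies.
The fixed-point lemma used for the linearized equation is in the Appendix.

\medskip
\noindent\textbf{Notation.}
The constants $C$, and those in $O(\cdot)$, depend only on $m,n,a,p$. We always
assume that $h\le\varrho$ and that $\varrho$ is small in terms of these data. We
write
\[
 (m_1,m_2)=(m,n),\quad q=m+n,\quad d=n-m,\quad
 \sigma=1+a|q|+p\log(1+|q|),
\]
so that $\varpi_{j\pm q}\le e^\sigma\varpi_j$. The indices $\alpha,\beta$ take
the values $1,2$, and $\nabla=-\iu\partial_x$. A $4\times4$ matrix $M$ is
divided into $2\times2$ blocks $M^{\pm\pm}$. For $\mu\ge1$ we set
\[
 |M|_\mu=|M^{++}|_{\rm HS}+|M^{--}|_{\rm HS}
 +\mu\bigl(|M^{+-}|_{\rm HS}+|M^{-+}|_{\rm HS}\bigr),\qquad |M|=|M|_1 ,
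\]
where $|\cdot|_{\rm HS}$ is the Hilbert--Schmidt norm. These norms are
submultiplicative and dominate the operator norm.

\section{The equation and its symmetries}\label{sec:structure}

Let $w_j=\sqrt{1+hj^2}$ and $\lambda_j=c^2w_j$. The function
$j\mapsto\lambda_j$ is even and convex, and
\begin{equation}\label{disp}
 |\lambda_j-\lambda_{j'}|\le c|j-j'|,\qquad
 |w_j-w_{j'}|\le|j-j'|/c,\qquad
 \lambda_j=c^2+\tfrac12j^2+O(hj^4).
\end{equation}
In the variables \eqref{diag}, equation \eqref{KG} becomes
\[
 \iu\xi_t=c^2A_c^2\xi+\tfrac{\sg}2A_c^{-1}(|u|^2u),\qquad
 \iu\eta_t=c^2A_c^2\eta+\tfrac{\sg}2A_c^{-1}(|u|^2\bar u).
\]
For $\Omega\in\R^2$ and $\vartheta\in\T^2$, introduce the phases
\[
 \phi_\alpha=m_\alpha x+\vartheta_\alpha-\Omega_\alpha t,\qquad
 \psi=\phi_1+\phi_2=qx+\tau,
\]
where $\tau=\vartheta_1+\vartheta_2-\nu t$ and $\nu=\Omega_1+\Omega_2$. Write
$(\xi,\eta)=(e^{\iu\phi_1}z_1,e^{\iu\phi_2}z_2)$. This substitution and its
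inverse are bounded on $\ell^{a,p}$, uniformly in $t$. Define
\[
 E(\ell)=\diag(\lambda_{m_\alpha+\ell}-\Omega_\alpha)_{\alpha=1,2},\qquad
 W(\ell)=\diag(w_{m_\alpha+\ell}^{-1/2})_{\alpha=1,2},\qquad y=W(\nabla)z .
\]
Then $u=e^{\iu\phi_1}y_1+e^{-\iu\phi_2}\bar y_2$, and the system takes the form
\begin{equation}\label{zeq}
 \iu z_t=E(\nabla)z+W(\nabla)\,\partial_{\bar y}\cP(y,\bar y,\psi),
\end{equation}
where $\cP=\frac{\sg}4|u|^4$, that is,
\begin{equation}\label{P}
 \cP(y,\bar y,\psi)=\frac{\sg}4\bigl(y_1\bar y_1+y_2\bar y_2
 +e^{\iu\psi}y_1y_2+e^{-\iu\psi}\bar y_1\bar y_2\bigr)^2 .
\end{equation}
Only the angle $\psi$ remains. The same substitution turns \eqref{NLS} into
\eqref{zeq}, with $\lambda_j$ replaced by $j^2/2$, with $W=I$, and with $\cP$
replaced by its mean over $\psi$,
\[
 \cP_0=\tfrac{\sg}4\bigl(|y_1|^4+|y_2|^4+4|y_1|^2|y_2|^2\bigr).
\]

For $\rho\in Q$ we put $b_\alpha=\sqrt{\rho_\alpha/(2\pi)}$ and
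\[
 \delta^0=\frac{\sg}2(b_1^2+2b_2^2,\,2b_1^2+b_2^2),\qquad
 G=\sg\begin{pmatrix}b_1^2/2&b_1b_2\\ b_1b_2&b_2^2/2\end{pmatrix}.
\]
At $y=\bar y=b$, differentiation gives
\begin{equation}\label{derP}
 \partial_{\bar y_\alpha}\cP_0=\delta^0_\alpha b_\alpha,\qquad
 \partial_{\bar y}\partial_{\bar y}\cP_0=G,\qquad
 \partial_{\bar y}\partial_y\cP_0=G+\diag\delta^0
 =\sg\begin{pmatrix}|b|^2&b_1b_2\\ b_1b_2&|b|^2\end{pmatrix}.
\end{equation}

\section{The two-mode tori}\label{sec:tori}

\subsection{Construction of the tori}

By the first identity in \eqref{derP}, the constant $z=b$ solves the NLS version
of \eqref{zeq} when $\Omega=f_0(\rho)$. Thus $\Psi_0:=\cI$ is a family of
invariant tori of \eqref{NLS}, with frequency $f_0(\rho)$.

For the Klein--Gordon equation we work in the Banach algebra of series
$f=\sum_kf_ke^{\iu k\psi}$ with norm $|f|_*=\sum_ke^{3\sigma|k|}|f_k|$. The same
notation is used for vector and matrix coefficients.

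\begin{proposition}\label{exist}
There are frequencies $\Omega_\alpha=\lambda_{m_\alpha}+\delta_\alpha$ and a
series $z(\psi)$, both real analytic in $\rho\in Q$, such that $z(\psi)$ solves
\eqref{zeq} for every $\vartheta$. With $y=\sum_kW(kq)z_ke^{\iu k\psi}$, they
satisfy
\begin{equation}\label{zest}
 \delta-\delta^0=O(h\varrho),\qquad |z-b|_*+|y-b|_*=O(h\varrho^{3/2}).
\end{equation}
The same bounds hold after $\varrho\,\partial_\rho$ is applied to
$\delta-\delta^0$, $z-b$ and $y-b$.
\end{proposition}

\begin{proof}
We look for $z=b+v$, where $v$ has zero mean and real coefficients. Then
$\bar y(\psi)=y(-\psi)$. Set
$\mathcal N=\partial_{\bar y}\cP(y(\psi),y(-\psi),\psi)$, which is a polynomial
function of $v$ with real coefficients. Equation \eqref{zeq} holds if
$(k\nu-E(kq))z_k=W(kq)\mathcal N_k$ for all $k$, that is, if
\begin{equation}\label{fixed}
 \delta_\alpha=b_\alpha^{-1}w_{m_\alpha}^{-1/2}(\mathcal N_0)_\alpha,\qquad
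 v_k=(k\nu-E(kq))^{-1}W(kq)\mathcal N_k\quad(k\ne0).
\end{equation}
We solve \eqref{fixed} for complex $\rho$ within distance $\varrho/4$ of $Q$, in
the complex ball $|\delta|+\varrho^{-1/2}|v|_*\le1$. On this ball
$|\mathcal N|_*\le C\varrho^{3/2}$, and $\mathcal N$ is $C\varrho$-Lipschitz in
$v$. By \eqref{disp}, for $k\neq0$,
\[
 |k\nu-E_\alpha(kq)|\ge|k|(2c^2-c|q|-C)\ge c^2|k| .
\]
Hence the inverse in \eqref{fixed} is $O(h)$, and its derivative in $\delta$ is
$O(h^2)$, uniformly in $k$. The right-hand side of \eqref{fixed} therefore has
norm at most $C\varrho$ and Lipschitz constant at most $C\varrho$. Its fixed
point is holomorphic in $\rho$, and is real for real $\rho$.

The second equation gives $|v|_*\le Ch\varrho^{3/2}$. Since $W(0)=I+O(h)$, the
same bound holds for $|y-b|_*$. By \eqref{derP} we get
$(\mathcal N_0)_\alpha=\delta_\alpha^0b_\alpha+O(h\varrho^{3/2})$, which gives
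the bound on $\delta$. Cauchy's estimate gives the bounds on the derivatives.
\end{proof}

From now on $\Omega=\Omega(\rho)$; in particular $\Omega_\alpha=c^2+O(1)$. We
define
\begin{equation}\label{Psi}
 \Psi_h(\vartheta,\rho)=\bigl(e^{\iu(m_\alpha x+\vartheta_\alpha)}
 z_\alpha(qx+\vartheta_1+\vartheta_2)\bigr)_{\alpha=1,2},\qquad
 f_h(\rho)=\Omega(\rho)-c^2(1,1).
\end{equation}
Then $\Psi_h(\vartheta-\Omega t,\rho)$ is a solution. Since
$\varpi_{j+kq}\le e^{\sigma|k|}\varpi_j$, the map $\Psi_h$ is real analytic with
values in $\ell^{a,p}$, and \eqref{zest} gives
\begin{equation}\label{Psiest}
 \|\Psi_h-\cI\|_{a,p}+\|\partial_\vartheta(\Psi_h-\cI)\|_{a,p}
 +\varrho\|\partial_\rho(\Psi_h-\cI)\|_{a,p}\le Ch\varrho^{3/2}.
\end{equation}
In particular, $\vartheta\mapsto(\arg\xi_m,\arg\eta_n)$ is $C^1$-close to the
identity of $\T^2$. So $\Psi_h(\cdot,\rho)$ is an embedding.

\subsection{The linearized equation}

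Let $Z=(Z^+,Z^-)$ be the variation of $(z,\bar z)$. We complexify by treating
$Z^+$ and $Z^-$ as independent $\C^2$-valued functions, and we expand both in
the basis $e^{\iu\ell x}$. The linearization of \eqref{zeq} at $z(\psi)$ is
\begin{equation}\label{lin}
 \iu Z_t=(D(\nabla)+B)Z,\qquad B=J\,\mathsf W(\nabla)V(\psi)\mathsf W(\nabla).
\end{equation}
Here $J=\diag(I,-I)$ and
\begin{gather*}
 D(\ell)=\diag(E(\ell),-E(-\ell)),\qquad
 \mathsf W(\ell)=\diag(W(\ell),W(-\ell)),\\
 V(\psi)=\begin{pmatrix}\cP_{\bar yy}&\cP_{\bar y\bar y}\\
 \cP_{yy}&\cP_{y\bar y}\end{pmatrix}\bigl(y(\psi),\bar y(\psi),\psi\bigr).
\end{gather*}
The matrix $V$ is Hermitian. Hence \eqref{lin} conserves the indefinite form
\begin{equation}\label{krein}
 [Z]=\|Z^+\|_{0,0}^2-\|Z^-\|_{0,0}^2 .
\end{equation}

By \eqref{zest}, replacing $y$ by $b$ changes $V$ by $O(h\varrho^2)$ in the norm
$|\cdot|_*$, and the same is true after applying $\varrho\,\partial_\rho$. Thus
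$|V|_*\le C\varrho$, and by \eqref{derP} the mean of $V$ is
\begin{equation}\label{V0}
 V_0=\begin{pmatrix}G+\diag\delta^0&G\\ G&G+\diag\delta^0\end{pmatrix}
 +O(h\varrho^2),
\end{equation}
where the error remains $O(h\varrho^2)$ under $\varrho\,\partial_\rho$. Finally,
the monomials of \eqref{P} that carry $e^{\iu k\psi}$ with $k\ge1$ have degree at
most one in $\bar y$. They do not contribute to $\cP_{\bar y\bar y}$. Since
$V_{-k}=V_k^*$, it follows that
\begin{equation}\label{Vk}
 |V_k^{+-}|_{\rm HS}+|V_{-k}^{-+}|_{\rm HS}\le Ch\varrho^2e^{-3\sigma k},
 \qquad k\ge1 .
\end{equation}

\section{Block form of the linearized equation}\label{sec:block}

\subsection{An algebra of operators}

Let $\cA$ be the space of series $X=\sum_{k\in\Z}e^{\iu k\psi}X_k(\nabla)$, with
$4\times4$ matrices $X_k(\ell)$, for which
\[
 \|X\|=\sum_ke^{2\sigma|k|}\sup_{\ell\in\Z}w_\ell\,|X_k(\ell)|<\infty .
\]
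The $k$-th term sends the Fourier mode $\ell$ to the mode $\ell+kq$. So $X$ acts
on $\ell^{a,p}$ and on $\ell^{0,0}$ with norm at most $\|X\|$, at every time.
The product is given by
\[
 (XX')_k(\ell)=\sum_{k'}X_{k-k'}(\ell+k'q)X'_{k'}(\ell).
\]
Since $w_\ell\ge1$, this makes $\cA$ a Banach algebra. By \eqref{disp} we have
$w_\ell\le(1+|k|)w_{\ell+kq}$. Inserting this in the product formula gives
\begin{equation}\label{prod}
 |(XX')_k(\ell)|\le w_\ell^{-2}\|X\|\,\|X'\| .
\end{equation}
The same inequality, applied to
$B_k(\ell)=J\mathsf W(\ell+kq)V_k\mathsf W(\ell)$, gives
$w_\ell|B_k(\ell)|\le C(1+|k|)|V_k|$. Hence $\|B\|\le C\varrho$.

\subsection{Resonant triples and the reduction}

\begin{definition}
A triple of integers $(\ell,j,k)$ is \emph{resonant} at $\rho$ if
\[
 \ell=j+kq\qquad\text{and}\qquad|\lambda_\ell+\lambda_j-(k+1)\nu|<c^2/2 .
\]
\end{definition}

\begin{lemma}\label{triples}
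For fixed $\rho$, each integer is the first entry of at most one resonant
triple, and the second entry of at most one. The triples $(\ell,\ell,0)$ with
$|\ell|\le|d|$ are resonant. Every resonant triple has $k\ge0$, and if $k\ge1$
then
\begin{equation}\label{wk}
 \tfrac34(k+1)\le w_{\ell+r},\,w_{j+r}\le\tfrac54(k+1)
 \qquad\text{for }|r|\le|m|+|n| .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell$ or $j$. When $k$ increases by one, $\lambda_\ell+\lambda_j-(k+1)\nu$
decreases by at least $\nu-c|q|>c^2$. This proves uniqueness. The same quantity
is $O(1)$ for $k=0$ and $|\ell|\le|d|$, and it is at least $2c^2$ for $k<0$. For
a resonant triple with $k\ge1$,
\[
 |w_\ell+w_j-2(k+1)|\le\tfrac12+Chk,\qquad|w_\ell-w_j|\le k|q|/c .
\]
So $w_{\ell+r}$ and $w_{j+r}$ differ from $k+1$ by at most $\frac14+Ck/c$, which
gives \eqref{wk}.
\end{proof}

Let $\Pi:\cA\to\cA$ keep the blocks $X_0(\ell)^{++}$ and $X_0(\ell)^{--}$ for
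all $\ell$, and the blocks $X_k(j)^{+-}$ and $X_{-k}(\ell)^{-+}$ for all
resonant triples $(\ell,j,k)$. It sets all other blocks to zero.

\begin{proposition}\label{reduce}
For every $\rho\in Q$ there are $X,R\in\cA$, with $R=\Pi R$ and
$\|X\|\le Ch\varrho$, such that $Z=(I+X)Y$ transforms \eqref{lin} into
\begin{equation}\label{red}
 \iu Y_t=(D(\nabla)+R)Y .
\end{equation}
Moreover,
\begin{equation}\label{Rest}
 |(R-\Pi B)_k(\ell)|\le Ch\varrho^2\min\{w_\ell^{-2},e^{-2\sigma|k|}\}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathcal LX=[D(\nabla),X]-\iu X_t$. The equation to be solved is
\begin{equation}\label{hom}
 \mathcal LX=R+XR-B-BX .
\end{equation}
The operator $\mathcal L$ multiplies each entry of $X$ by a number. On the
blocks $X_k(\ell)^{\pm\pm}$ with equal signs and $k\neq0$, these numbers are
\[
 \pm\bigl(E_\alpha(\pm(\ell+kq))-E_\beta(\pm\ell)\bigr)-k\nu=-k\nu+O(c|k|).
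\]
On the blocks $X_k(j)^{+-}$ and $X_{-k}(\ell)^{-+}$, with $\ell=j+kq$, they are
up to sign
\[
 E_\alpha(\ell)+E_\beta(-j)-k\nu=\lambda_\ell+\lambda_j-(k+1)\nu+O(c).
\]
Hence they have modulus at least $c^2/4$ on every block that $\Pi$ discards. Let
$\Gamma$ divide the discarded entries by these numbers and annihilate the
others. Then $\|\Gamma\|\le4h$ and $\mathcal L\Gamma={\rm Id}-\Pi$.

Lemma~\ref{similar} now solves \eqref{hom}, with $\|X\|\le Ch\varrho$,
$\|R\|\le C\varrho$ and $R-\Pi B=\Pi(BX-XR)$. The bound \eqref{Rest} follows
from \eqref{prod} and the definition of the norm.

The operators $X$, $X_t$, $B$ and $R$ are bounded on $\ell^{a,p}$, and $I+X$ is
invertible there. A solution of \eqref{red} with finitely many Fourier modes
keeps finitely many modes, by Lemma~\ref{triples}, and \eqref{hom} shows that
$I+X$ maps it to a solution of \eqref{lin}. By density the two flows are
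conjugate.
\end{proof}

\subsection{The blocks}

By Lemma~\ref{triples}, the system \eqref{red} is a direct sum of
finite-dimensional systems, which we call \emph{blocks}. They are mutually
orthogonal in $\ell^{a,p}$. A mode $Y_\ell^+$ or $Y_j^-$ that belongs to no
resonant triple evolves by itself. For a resonant triple $(\ell,j,k)$, the
vector $(e^{-\iu k\tau}Y_\ell^+,Y_j^-)\in\C^4$ evolves by $e^{-\iu tM}$, with the
constant matrix
\[
 M=\begin{pmatrix}E(\ell)-k\nu+R_0(\ell)^{++}&R_k(j)^{+-}\\
 R_{-k}(\ell)^{-+}&-E(-j)+R_0(j)^{--}\end{pmatrix}.
\]

\emph{Blocks with $k\ge1$.} Define the Hermitian matrices
\begin{equation}\label{Hpm}
 H_+=E(\ell)-k\nu+W(\ell)V_0^{++}W(\ell),\qquad
 H_-=-E(-j)-W(-j)V_0^{--}W(-j).
\end{equation}
Then, for a constant $C_1$,
\begin{equation}\label{high}
 M=\diag(H_+,H_-)+N,\qquad |N|_\mu\le C_1h\varrho^2k^{-2},\qquad\mu=e^{\sigma k}.
\end{equation}
Indeed, the diagonal blocks of $N$ are $O(h\varrho^2k^{-2})$ by \eqref{Rest} and
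\eqref{wk}. The other two blocks are $O(h\varrho^2e^{-2\sigma k})$ by
\eqref{Rest} and \eqref{Vk}.

\emph{Blocks with $k=0$.} Here $j=\ell$. Put
$\varepsilon_\alpha(\ell)=\lambda_{m_\alpha+\ell}-\lambda_{m_\alpha}$, so that
$E_\alpha=\varepsilon_\alpha-\delta_\alpha$. Then
\begin{equation}\label{low}
 M=M_0+N,\qquad
 M_0=\diag\bigl(\varepsilon_1(\ell),\varepsilon_2(\ell),
 -\varepsilon_1(-\ell),-\varepsilon_2(-\ell)\bigr),\qquad|N|\le C\varrho .
\end{equation}
For $|\ell|\le|d|$ we have $\mathsf W(\ell)=I+O(h)$, so \eqref{zest}, \eqref{V0}
and \eqref{Rest} give
\begin{equation}\label{lowN}
 N=\begin{pmatrix}G&G\\-G&-G\end{pmatrix}+O(h\varrho).
\end{equation}

\emph{The NLS system.} Its linearization at $z=b$ has constant coefficients and
conserves \eqref{krein}. It is already in block form, with $X=0$ and one block
$(\ell,\ell,0)$ for each $\ell\in\Z$. By \eqref{derP}, formulas \eqref{low} and
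\eqref{lowN} hold with $\varepsilon_\alpha(\ell)=m_\alpha\ell+\ell^2/2$ and no
error term.

\section{Measure estimates}\label{sec:measure}

Call a triple with $k\ge1$ \emph{relevant} if it is resonant at some point of
$Q$. The matrices \eqref{Hpm} of such a triple are defined for all $\rho\in Q$.
Let $\mathcal G_h$ be the compact set of those $\rho\in Q$ for which
\begin{equation}\label{good}
 \dist(\spec H_+,\spec H_-)\ge6C_1h\varrho^2k^{-2}
 \quad\text{for every relevant triple }(\ell,j,k).
\end{equation}

\begin{proposition}\label{measure}
One has $|Q\setminus\mathcal G_h|\le C\varrho\sqrt h\,|Q|$.
\end{proposition}

\begin{proof}
Fix a relevant triple, and let $\partial_*=\sg\,\rho\cdot\partial_\rho$. The
quantities $\delta^0$ and $G$ are homogeneous of degree one in $\rho$. Thus
Proposition~\ref{exist}, \eqref{derP} and \eqref{V0} give, up to errors
$O(h\varrho)$,
\[
 \partial_*\delta_\alpha\ge\tfrac12|b|^2,\qquad
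 \partial_*\nu=\tfrac32|b|^2,\qquad
 \|\partial_*V_0^{++}\|_{\rm op},\ \|\partial_*V_0^{--}\|_{\rm op}
 \le|b|^2+b_1b_2\le\tfrac32|b|^2 .
\]
By \eqref{wk}, the matrices $W(\ell)^2$ and $W(-j)^2$ have operator norm at most
$2/3$. In the sense of Hermitian forms, therefore,
\[
 \partial_*H_+\le\bigl(-\tfrac12-\tfrac32k+1\bigr)|b|^2+Ckh\varrho,\qquad
 \partial_*H_-\ge\bigl(\tfrac12-1\bigr)|b|^2-Ch\varrho .
\]
Let $e_+$ and $e_-$ be ordered eigenvalues of $H_+$ and $H_-$. By the min--max
principle they are Lipschitz, and almost everywhere on each ray from the origin
they obey the same two bounds. Since $k\ge1$ and $|b|^2\ge\varrho/(2\pi)$,
\[
 \partial_*(e_+-e_-)\le\bigl(1-\tfrac32k\bigr)|b|^2+Ckh\varrho\le-\tfrac14k|b|^2 .
\]
So on the segment where a ray meets $Q$, the function $e_+-e_-$ is monotone,
with slope at least $k/C$ in modulus. The inequality in \eqref{good} thus fails
on a subset of this segment of length at most $Ch\varrho^2k^{-3}$. In polar
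coordinates, we see that it fails on a set of area at most $Ch\varrho^3k^{-3}$.

By \eqref{wk}, a relevant triple has $|j|\le cw_j\le\frac54c(k+1)$. There are
therefore at most $Cck$ of them for each $k$, and
\[
 |Q\setminus\mathcal G_h|\le Cch\varrho^3\sum_{k\ge1}k^{-2}
 \le C\varrho^3\sqrt h .\qedhere
\]
\end{proof}

\section{The normal dynamics}\label{sec:normal}

The arguments of this section apply to both equations. We take
$\rho\in\mathcal G_h$ for Klein--Gordon, and any $\rho\in Q$ for NLS.

\subsection{Elliptic blocks}

\begin{lemma}\label{cone}
Let $Y$ be a solution of \eqref{red} in a single block. Suppose that
$|Y^-|\le\frac12|Y^+|$ for all times, or that $|Y^+|\le\frac12|Y^-|$ for all
times. Then $|Y(t)|\le2|Y(0)|$, in the Euclidean norm of the Fourier
coefficients.
\end{lemma}

\begin{proof}
The hypothesis gives $\frac35|Y|^2\le|[Y]|\le|Y|^2$. For $Z=(I+X)Y$ we have
$|[Z]-[Y]|\le3\|X\||Y|^2\le\frac15|Y|^2$. Hence the conserved quantity $|[Z]|$
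lies between $\frac25|Y|^2$ and $\frac65|Y|^2$.
\end{proof}

\begin{lemma}\label{elliptic}
Suppose that a block has matrix $M=\diag(H_+,H_-)+N$, where $H_\pm$ are
Hermitian, their spectra are at distance at least $g>0$, and $|N|_\mu\le g/6$.
Then $|e^{-\iu tM}|_\mu\le C$ for all $t$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{similar} for $4\times4$ matrices with the norm $|\cdot|_\mu$.
The projection keeps the two diagonal blocks, and $\mathcal L$ is the commutator
with $\diag(H_+,H_-)$. After a unitary diagonalization of $H_\pm$, we see that
$\mathcal L$ has an inverse of norm at most $1/g$ on the off-diagonal blocks. We
obtain an off-diagonal matrix $S$ with $|S|_\mu\le1/3$ and
\[
 M=(I+S)\diag(M_+,M_-)(I+S)^{-1}.
\]
For $v\in\C^2$ and $v(t)=e^{-\iu tM_+}v$, the solution $(v(t),S^{-+}v(t))$
satisfies the hypothesis of Lemma~\ref{cone}. So $e^{-\iu tM_+}$ is bounded by
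an absolute constant, and the same argument applies to $e^{-\iu tM_-}$. The
Neumann series bounds $|(I+S)^{-1}|_\mu$, and the claim follows.
\end{proof}

\begin{proposition}\label{bounded}
On the sum of all blocks other than $(\ell,\ell,0)$ with $\ell\in\{0,d,-d\}$,
the flow of \eqref{red} is bounded in $\ell^{a,p}$, uniformly in time.
\end{proposition}

\begin{proof}
By orthogonality it suffices to bound each block uniformly. Lemma~\ref{cone}
does this for the two-dimensional blocks.

For $k\ge1$, the conditions \eqref{high} and \eqref{good} allow us to apply
Lemma~\ref{elliptic} with $\mu=e^{\sigma k}$. The ratio $\varpi_\ell/\varpi_j$
lies between $\mu^{-1}$ and $\mu$. Hence $|e^{-\iu tM}|_\mu$ dominates the
operator norm in $\ell^{a,p}$.

For $k=0$, the differences between the upper and the lower entries of $M_0$ are
$\varepsilon_\alpha(\ell)+\varepsilon_\beta(-\ell)$. This is a convex function
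of $\ell$ which vanishes at $0$. For $|\ell|\le|d|+1$ it equals
$\ell(\ell+m_\alpha-m_\beta)+O(h)$. In that range its modulus is at least $1/2$
unless $\ell\in\{0,\pm d\}$, and it is positive at the two endpoints. By
convexity it is at least $1/2$ outside that range. So \eqref{low} and
Lemma~\ref{elliptic} apply with $g=1/2$ and $\mu=1$.
\end{proof}

\subsection{Hyperbolic blocks}

\begin{proposition}\label{hyperbolic}
Let $m\neq n$. The matrix of each block $(\ell,\ell,0)$, $\ell=\pm d$, has four
simple eigenvalues. Two are real. The imaginary parts of the other two have
opposite signs and modulus at least $\varrho/(8\pi)$.
\end{proposition}

\begin{proof}
We take $\ell=d$; the other case follows by exchanging the two components. The
first and fourth entries of $M_0$ are exactly equal, since
$\varepsilon_1(d)=\lambda_n-\lambda_m=-\varepsilon_2(-d)$. The second and third
differ from them by $d^2+O(h)$ and $-d^2+O(h)$. Apply Lemma~\ref{similar} with
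$\mathcal L=[M_0,\cdot\,]$ and $g=1/2$, the projection keeping the diagonal and
the entries $(1,4)$ and $(4,1)$. A matrix $I+O(\varrho)$ then conjugates $M$ to
$M_0$ plus the projection of $N+O(\varrho^2)$.

The second and third coordinates are now decoupled. The corresponding
eigenvectors of $M$ are $O(\varrho)$-close to coordinate vectors, so their
eigenvalues are real by Lemma~\ref{cone}. By \eqref{lowN}, the matrix on the
other two coordinates is
\begin{equation}\label{hyp}
 \varepsilon_1(d)I+\sg\begin{pmatrix}b_1^2/2&b_1b_2\\-b_1b_2&-b_2^2/2\end{pmatrix}
 +O(\varrho^2).
\end{equation}
Without the error term, its eigenvalues have imaginary parts $\pm\gamma$, where
\[
 \gamma^2=b_1^2b_2^2-\frac{|b|^4}{16}
 =\frac{12\rho_1\rho_2-(\rho_1-\rho_2)^2}{64\pi^2}\ge\frac{2\varrho^2}{64\pi^2}.
\]
The error changes the trace by $O(\varrho^2)$ and the discriminant by
$O(\varrho^3)$. It therefore moves the eigenvalues by $O(\varrho^2)$.
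\end{proof}

\subsection{Linear stability and partial hyperbolicity}

\begin{proposition}\label{normal}
The tori $\Psi_h(\cdot,\rho)$, $\rho\in\mathcal G_h$, and $\Psi_0(\cdot,\rho)$,
$\rho\in Q$, have the properties stated in Theorem~\ref{main}\,\textup{(iv)}.
\end{proposition}

\begin{proof}
Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\C^2$. By
\eqref{Psiest}, the vectors $b_\alpha^{-1}\partial_{\vartheta_\alpha}\Psi$ and
$2\rho_\alpha b_\alpha^{-1}\partial_{\rho_\alpha}\Psi$ are represented, in the
variable $Z$, by
\[
 (\iu\mathbf e_\alpha,-\iu\mathbf e_\alpha)+O(h\varrho)\qquad\text{and}\qquad
 (\mathbf e_\alpha,\mathbf e_\alpha)+O(h\varrho).
\]
The leading terms form a basis of the constant functions. Since
$\|X\|\le Ch\varrho$, the complexification of $\cT$ is, in the variable $Y$, a
graph of slope $O(h\varrho)$ over the zero Fourier mode. So the subspace
$\{Y_0=0\}$ is a complement of $\cT$, with uniformly bounded projections. This
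subspace is invariant, because the zero mode is exactly the block $(0,0,0)$. The
complexified normal flow is therefore conjugate, by uniformly bounded maps, to
the flow of \eqref{red} on the sum of the remaining blocks.

If $m=n$, this flow is bounded by Proposition~\ref{bounded}. If $m\neq n$,
Proposition~\ref{hyperbolic} provides two decaying and two growing
eigendirections, with rates at least $\varrho/(8\pi)$. On the sum of the real
eigendirections and all other blocks, the flow is bounded. These three subspaces
consist of the solutions that decay forward in time, decay backward in time, and
remain bounded, respectively. They are thus invariant under complex conjugation,
and they define the real splitting $E^s\oplus E^c\oplus E^u$.
\end{proof}

\begin{remark}\label{rem:normal}
In KAM coordinates, the normal dynamics is obtained by setting the variations of
the actions to zero and discarding those of the angles. This is the flow on
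$T^\perp/T$, where $T$ is the tangent plane of the torus and $\perp$ refers to
the symplectic form $\iu\int(d\bar\xi\wedge d\xi+d\bar\eta\wedge d\eta)\,dx$. It
agrees with our definition. The torus $\cI$ is clearly isotropic. For $\Psi_h$,
the symplectic product of $\partial_{\vartheta_1}\Psi_h$ and
$\partial_{\vartheta_2}\Psi_h$ depends only on $\vartheta_1+\vartheta_2$ and is
conserved. It is constant because $\nu\ne0$, and it is zero because the form is
exact. Moreover, $\cT$ is symplectic, being close to the constants. Hence
$T^\perp=T\oplus\cT^\perp$, and $T^\perp/T\simeq\cT^\perp\simeq\ell^{a,p}/\cT$.
\end{remark}

\section{The nonrelativistic results}\label{sec:final}

\subsection{Common frequencies}

By \eqref{disp} and Proposition~\ref{exist}, $f_h-f_0=O(h)$ in $C^1(Q)$. The
affine map $f_0$ has a fixed invertible linear part, so
$\chi=f_0^{-1}\circ f_h$ satisfies
\begin{equation}\label{chi}
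 \|\chi-{\rm id}\|_{C^1(Q)}\le Ch .
\end{equation}
Since $Q$ is convex, $\chi$ and $f_h$ are bi-Lipschitz onto their images, with
uniform constants. Define
\[
 Q_h=\mathcal G_h\cap\chi^{-1}(Q),\qquad\cW_h=f_h(Q_h),\qquad
 \rho_h=f_h^{-1}|_{\cW_h},\qquad\rho_0=f_0^{-1}|_{\cW_h}=\chi\circ\rho_h .
\]

\subsection{Proof of Theorem~\ref{main}}

Item (i) holds by Section~\ref{sec:tori}, since
$f_h(\rho_h(\omega))=f_0(\rho_0(\omega))=\omega$. Item (iii) follows from
\eqref{Psiest} and $\|\cI\|_{a,p}\ge\sqrt\varrho$. Item (iv) is
Proposition~\ref{normal}.

For (ii), the bound $|\rho_h-\rho_0|\le Ch$ follows from \eqref{chi}. The set
$\chi^{-1}(Q)$ contains every point of $Q$ at distance more than $Ch$ from the
boundary. With Proposition~\ref{measure}, this gives
\[
 |Q\setminus Q_h|\le C(\varrho\sqrt h+h/\varrho)\,|Q| .
\]
Now $\rho_h(\cW_h)=Q_h$, while $\rho_0(\cW_h)=\chi(Q_h)$ is a subset of $Q$ of
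measure at least $(1-Ch)|Q_h|$. This proves \eqref{meas}. It also shows that
$|\cW_h|>0$ if $r_*$ and $\kappa_0$ are small.

For (v), note that
$e^{\iu c^2t}\cI(\vartheta-c^2(1,1)t,\rho)=\cI(\vartheta,\rho)$. By
\eqref{Psiest}, with $\vartheta=\vartheta_0-\omega t$,
\[
 \|e^{\iu c^2t}(\xi_h,\eta_h)-(\xi_0,\eta_0)\|_{a,p}
 \le Ch\varrho^{3/2}+\|\cI(\vartheta,\rho_h)-\cI(\vartheta,\rho_0)\|_{a,p}
 \le Ch\varrho^{-1/2}.
\]
Finally,
\[
 u_h-u_{\rm app}=A_c^{-1}(\xi_h+\bar\eta_h-u_{\rm app})+(A_c^{-1}-I)u_{\rm app}.
\]
The operator $A_c^{-1}$ has norm at most one, so the first term is
$O(h\varrho^{-1/2})$. The second is $O(h\sqrt\varrho)$, because $u_{\rm app}$
contains only the modes $m$ and $-n$. This proves \eqref{approx}.\qed

\subsection{Proof of Theorem~\ref{limit}}

The point $\rho_0=f_0^{-1}(\omega)$ lies in the interior of $Q$. By \eqref{chi},
for small $h$ the map $\rho\mapsto\rho_0+\rho-\chi(\rho)$ is a contraction of a
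closed disc in $Q$ centred at $\rho_0$. Its fixed point $\rho_h$ satisfies
$f_h(\rho_h)=\omega$ and $|\rho_h-\rho_0|\le Ch$. The proof of \eqref{approx}
used only these two properties of $\rho_h$.

For the last assertion, $\cW_h\subset f_0(Q)$ and
$|\det Df_0|=3/(16\pi^2)$. By \eqref{meas}, $|\cW_{h_j}|$ tends to
$|f_0(Q)|=3\varrho^2/(16\pi^2)$. Since
$|\limsup_j\cW_{h_j}|\ge\limsup_j|\cW_{h_j}|$, the result follows.\qed

\appendix
\section{A fixed-point lemma}

The following is a form of the basic result of the method of similar operators;
compare \cite[Section~3]{BKU}.

\begin{lemma}\label{similar}
Let $\cA$ be a Banach algebra, not necessarily unital. Let $\Pi$ and $\Gamma$ be
linear maps of $\cA$, with $\Pi^2=\Pi$, $\|\Pi\|\le1$ and $\|\Gamma\|\le1/g$.
Let $\mathcal L$ be a linear map on the range of $\Gamma$ such that
$\mathcal L\Gamma={\rm Id}-\Pi$. If $B\in\cA$ and $\|B\|\le g/6$, there are $X$
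in the range of $\Gamma$ and $R$ in the range of $\Pi$ such that
\[
 \mathcal LX=R+XR-B-BX,\qquad R-\Pi B=\Pi(BX-XR),
\]
with $\|X\|\le2\|B\|/g$ and $\|R\|\le2\|B\|$. When $\cA$ is an algebra of
matrices and $\mathcal L=[M_0,\cdot\,]$, the first identity reads
$(M_0+B)(I+X)=(I+X)(M_0+R)$.
\end{lemma}

\begin{proof}
On the ball $\|F\|\le2\|B\|$, consider the map
\[
 F\longmapsto B-B\,\Gamma F+(\Gamma F)(\Pi F).
\]
Its values have norm at most $\|B\|+6\|B\|^2/g\le2\|B\|$, and its Lipschitz
constant is at most $5\|B\|/g<1$. Let $F$ be its fixed point, and put
$X=-\Gamma F$ and $R=\Pi F$. Then $F=B+BX-XR$ and $\mathcal LX=R-F$, which gives
all the claims.
\end{proof}

\end{document}
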